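\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Cut loci of homogeneous metrics on the Wallach flag manifolds,\\ the Wilking space and the Berger space $B^{13}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
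We determine the cut time of every geodesic, the cut locus and the diameter of five classical homogeneous spaces of positive curvature: the flag manifolds $W^6$, $W^{12}$, $W^{24}$, the Aloff--Wallach space $V^7=W_{1,1}$, and the Berger space $B^{13}$. On each space we treat a one-parameter family of metrics, which contains the normal metric and the positively curved metrics of Wallach, Wilking and Berger. The distance is expressed as the value of a convex problem.

In all cases a generic geodesic is minimizing exactly until it meets an isotropy translate of the three-dimensional submanifold of real points. For $W^{12}$ and $W^{24}$ the cut locus coincides with the first conjugate locus.
\end{abstract}

\section{Introduction}

This paper is concerned with the global optimality of geodesics on simply connected homogeneous spaces of positive sectional curvature. Apart from the manifolds diffeomorphic to a rank one symmetric space, these spaces are three flag manifolds, the Aloff--Wallach spaces, and two Berger spaces of dimensions $7$ and $13$ (\cite{AW,Berger,Wallach}, see \cite{WZ} for the classification). We consider
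\begin{gather*}
W^6=SU(3)/T,\qquad W^{12}=Sp(3)/Sp(1)^3,\qquad W^{24}=F_4/Spin(8),\\
V^7=SU(3)/Z,\qquad B^{13}=SU(5)/Sp(2)\cdot S^1 .
\end{gather*}
Here $T$ is the diagonal torus and $Z$ is the circle of matrices $z_\gamma=\diag(e^{-i\gamma},e^{-i\gamma},e^{2i\gamma})$.

In this order, the five spaces fibre over $\C P^2$, $\mathbb{H}P^2$, $\mathbb{O}P^2$, $\C P^2$, $\C P^4$. Scale the normal metric so that the base has diameter $\pi/2$. For $0<s\le 1$, let $g_s$ be obtained by multiplying it along the fibres by $s$ (by $2s$ in the case of $B^{13}$), and put
\[
\eta=\frac1s-1\ge 0 .
\]
For $s<1$ these are Wallach's metrics on the flag manifolds, and Wilking's normal homogeneous metrics on $V^7=(SU(3)\times SO(3))/U(2)$, see \cite{Wilking}. Berger's metric on $B^{13}$ is $g_{1/2}$, and the nearly K\"ahler metric on $W^6$ is $g_1$. We denote the base point by $o$ and its isotropy group by $L$. For $V^7$ we take as $L$ the larger group $K=S(U(2)\times U(1))$, acting by conjugation.

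On $V^7$ and $W^6$ the geodesics issuing from $o$ are the curves $t\mapsto\Exp(tH)$, where
\begin{equation}\label{exp}
\Exp(H)=\big[e^{iH}e^{i\eta A}\big],\qquad H=\begin{pmatrix}A&b\\ b^*&0\end{pmatrix}.
\end{equation}
Here $b\in\C^2$, and $A$ is a traceless Hermitian $2\times2$ matrix, extended by zeros when needed. In the case of $W^6$ the diagonal of $A$ is zero. We call $\m$ the vector space of these matrices $H$. If $\pm a$ are the eigenvalues of $A$, the geodesic has unit speed when $|b|^2+a^2/s=1$.

Although the geodesics are elementary, it was not known where they stop being minimizing. Cut loci have been described for compact symmetric spaces \cite{Crittenden,Sakai77}, and for Berger metrics on spheres, on $SO(3)$ and on lens spaces \cite{Podobryaev,PS,Sakai81}. For the spaces above, the closest results concern conjugate points: Chavel \cite{Chavel} and Gonz\'alez-D\'avila and Naveira \cite{GN} found such points along special geodesics of $B^{13}$ and $V^7$. The geodesics of $W^6$ are written out in \cite{BK}. We are not aware of an earlier determination of the cut locus for any of the five spaces.

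To state the result, define
\begin{equation}\label{theta}
\Theta([U])=\Im(U_{11}U_{22}U_{33})\ \text{ on }W^6,\qquad
\Theta([U])=\Im\big((U_{11}+U_{22})^2\,U_{33}\big)\ \text{ on }V^7 .
\end{equation}
On $W^6$ this is, up to sign, the Jarlskog invariant \cite{Jarlskog}. Call $H$ \emph{exceptional} if it is a critical point of $\det:\m\to\R$. For $W^6$ this means that at most one of $H_{12},H_{13},H_{23}$ is nonzero, and for $V^7$ it means $b=0$. We shall see that
\[
j(H)=\frac{\Theta(\Exp(H))}{\det H}
\]
extends analytically to all non-exceptional $H$. Explicit formulas are given in Section \ref{s-geod}.

Let $M_\R$ be the set of \emph{real points}, i.e.\ the image of $SO(3)$. It is the real flag manifold in the case of $W^6$, and the lens space $L(4,1)$ in the case of $V^7$. Let $\Omega\subset M_\R$ be the open $3$-ball swept, before their cut time, by the geodesics with $iH\in so(3)$.

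\begin{theorem}\label{main}
Let $0<s\le1$, and let all geodesics have unit speed.
\begin{itemize}
\item On $W^6$ and $V^7$, if $H$ is not exceptional, the cut time of $t\mapsto\Exp(tH)$ is the first positive zero of $t\mapsto j(tH)$. If $H$ is exceptional, the cut time is $\sqrt s\,\pi/2$ when $b=0$ and $\pi/2$ otherwise.
\item On $W^{12}$ and $W^{24}$ (resp.\ on $B^{13}$) every geodesic from $o$ is carried by an element of $L$ into a totally geodesic copy of $(W^6,g_s)$ (resp.\ of $(V^7,g_s)$), and it has the same cut time as in this copy.
\item In all five cases the cut locus of $o$ is $L\cdot(M_\R\setminus\Omega)$.
\item On $W^{12}$ and $W^{24}$ the cut time of every geodesic equals its first conjugate time.
\end{itemize}
\end{theorem}

The last statement is the conclusion of Crittenden's theorem on simply connected symmetric spaces \cite{Crittenden}, although $W^{12}$ and $W^{24}$ are not symmetric.

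Theorem \ref{main} rests on a convexity property of the distance. Consider the triangle $\Delta=\{x\in\R^3\mid x_i\ge0,\ \sum x_i=1\}$ and the functions
\begin{align}
\delta(x,y)&=\arccos\big(\sqrt{x_1y_1}+\sqrt{x_2y_2}+\sqrt{x_3y_3}\big),\nonumber\\
\Phi(\tau)&=\frac{\pi^2}{2}-\int_0^1\log\big|1+\rho\tau+\rho^2\bar\tau+\rho^3\big|^2\,\frac{d\rho}{\rho},\label{Phi}\\
D_r(x)&=\min_{0\le\gamma\le\pi/2}\Phi\Big(e^{-i\gamma}\big((1+r)\sqrt{x_1}+i(1-r)\sqrt{x_2}\big)+re^{2i\gamma}\Big).\label{Dr}
\end{align}

\begin{theorem}\label{dist}
Represent a point of $V^7$ by a matrix $U$ with $U_{33}=r\ge0$, and assume $r<1$. Write $U_{11}+U_{22}=(1+r)X+i(1-r)Y$ with $X,Y$ real, and put $x=(X^2,Y^2,1-X^2-Y^2)$. Then
\begin{equation}\label{Drs}
d(o,[U])^2=D_{r,s}(x):=\min_{y\in\Delta}\Big(D_r(y)+\frac{\delta(x,y)^2}{\eta}\Big),
\end{equation}
where $D_{r,1}$ means $D_r$. The functions $D_r$ and $D_{r,s}$ are convex on $\Delta$. The five spaces have the same diameter. It is $2\pi/3$ for $s=1$, while for $s<1$
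\begin{equation}\label{diam}
\diam^2=\min_{0\le\vartheta\le\pi/2}\Big(\arccos^2\frac{\sin\vartheta-1}{2}+\frac{\vartheta^2}{\eta}\Big).
\end{equation}
\end{theorem}

For instance, Berger's metric on $B^{13}$ has diameter approximately $1.884$. The distance for $r=1$ follows by continuity. The distances on the other four spaces are deduced from \eqref{Drs} in Sections \ref{s-red} and \ref{s-W6}.

The paper is organized as follows. Section \ref{s-basic} collects general facts on cut loci. In Section \ref{s-spaces} we describe the geodesics and the symmetries of $V^7$ and $W^6$, and in Section \ref{s-red} we reduce the three larger spaces to these two. The theorems are proved in Section \ref{s-cut}. Complex conjugation gives an upper bound for the cut time, by the symmetry argument familiar from dimension three (see e.g.\ \cite{BR,PS}). The difficulty is the lower bound. We obtain it by showing that, at critical points, the integrand of \eqref{Phi} has negative semidefinite Hessian in the variables $(x_1,x_2,\cos^2\gamma)$. No Jacobi equation has to be solved.

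\section{Basic definitions}\label{s-basic}

\subsection{Cut time, cut locus, submersions}

Let $M$ be a compact connected Riemannian manifold and $o\in M$. The \emph{cut time} of a unit speed geodesic from $o$ is the largest $t$ such that it is minimizing on $[0,t]$. The points reached at the cut times form the \emph{cut locus} $\Cut_o$. A minimizing geodesic from $o$ to $p$ will be called a \emph{minimizer} to $p$. We use the following standard facts, see \cite{SakaiBook}.
\begin{itemize}
\item[(F1)] The cut time is a positive continuous function of the initial vector. Before the cut time, a geodesic has no conjugate point and is the only minimizer to its endpoint. The points reached in this way are exactly those outside $\Cut_o$.
\item[(F2)] (Bishop \cite{Bishop}) $\Cut_o$ is the closure of the set of points with at least two minimizers.
\item[(F3)] Let $\widetilde M\to M$ be a Riemannian submersion of compact manifolds, and $\tilde o$ a point over $o$. Horizontal lifting identifies the minimizers to $p$ with the shortest geodesics from $\tilde o$ to the fibre over $p$.
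\end{itemize}

\subsection{Reduction to a fixed point set}

The next lemma is a form of the classical reduction to the fixed point set of a principal isotropy group (see e.g.\ \cite{GS}).

\begin{lemma}\label{l-red}
Let $M$ be analytic, and let a compact Lie group $L$ act on it by isometries fixing $o$. Let $L_0\subset L$ be a closed connected subgroup, and let $M_0$ be the component through $o$ of its fixed point set, a totally geodesic submanifold. Assume that
\begin{itemize}
\item[(a)] every $L$-orbit in $T_oM$ meets $T_oM_0$;
\item[(b)] the stabilizer in $L$ of some vector of $T_oM_0$ has dimension $\dim L_0$.
\end{itemize}
Then $d_M(o,\cdot)=d_{M_0}(o,\cdot)$ on $M_0$. Hence a geodesic of $M_0$ from $o$ has the same cut time in $M_0$ and in $M$, we have $\Cut_o(M)=L\cdot\Cut_o(M_0)$, and the maximal distance from $o$ is the same in $M_0$ and $M$.
\end{lemma}

\begin{proof}
The points $p\in M_0$ whose stabilizer $L_p$ has dimension larger than $\dim L_0$ form an analytic subset, which is proper by (b). Take $p\in M_0$ outside this subset, so that $L_0$ is the identity component of $L_p$. By (a), a minimizer to $p$ in $M$ is fixed pointwise by a conjugate of $L_0$. This conjugate is contained in $L_p$, hence it equals $L_0$. Thus the minimizer lies in $M_0$, and the two distances agree at $p$. By density they agree on $M_0$. The other statements follow from (a).
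\end{proof}

\section{$V^7$, $W^6$, their geodesics and their symmetries}\label{s-spaces}

\subsection{Expression of geodesics}\label{s-geod}

We give $SU(3)$ the bi-invariant metric $|iH|^2=\frac12\tr H^2$. The upper left subgroup $SU(2)$ is then the unit sphere $S^3$, and $K=SU(2)\cdot Z$. Following Cheeger \cite{Cheeger}, for $s<1$ we multiply the metric of the second factor of $SU(3)\times SU(2)$ by $1/\eta$. Then
\begin{equation}\label{subm}
SU(3)\times SU(2)\to(V^7,g_s),\qquad (U,k)\mapsto[Uk]
\end{equation}
is a Riemannian submersion, because the minimum of $|A_1|^2+|A_2|^2/\eta$ for $A_1+A_2=A$ is $s|A|^2$. Its horizontal vectors at the identity are the pairs $(iH,i\eta A)$, which gives \eqref{exp}. For $s=1$ we use $SU(3)\to V^7$ instead. The circle bundle $(V^7,g_s)\to(W^6,g_s)$ is also a Riemannian submersion, and $H$ is horizontal for it when its diagonal vanishes.

Put $\theta^2=\frac12\tr H^2$, $\mathsf d=\det H=b^*Ab$, and
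\[
f_n=\frac1{2\pi i}\oint\frac{\lambda^ne^{i\lambda}\,d\lambda}{\lambda^3-\theta^2\lambda-\mathsf d},
\]
where the contour encloses the eigenvalues of $H$. Then $e^{iH}=f_0H^2+f_1H+(f_2-\theta^2f_0)\Id$, so the matrix $U=e^{iH}e^{i\eta A}$ satisfies
\begin{equation}\label{entriesV}
U_{33}=f_2-a^2f_0,\qquad U_{11}+U_{22}=(2f_2-|b|^2f_0)\cos\eta a+i(2a^2f_1+\mathsf d f_0)\frac{\sin\eta a}{a}.
\end{equation}
If the diagonal of $H$ vanishes, then
\begin{equation}\label{entriesW}
U_{11}=(f_2-|H_{23}|^2f_0)\cos\eta a+i(a^2f_1+H_{13}H_{32}H_{21}f_0)\frac{\sin\eta a}{a},
\end{equation}
and $U_{22}$ is obtained by exchanging the indices $1$ and $2$ of $H$. These formulas make $j$ explicit.

\subsection{A normal form on $V^7$}

By the Cartan decomposition of $SU(3)$ with respect to $K$, every point of $V^7$ is $K$-conjugate to a point $[R_\sigma k]$, where $0\le\sigma\le\pi/2$ and
\[
R_\sigma=\begin{pmatrix}1&0&0\\0&\cos\sigma&-\sin\sigma\\0&\sin\sigma&\cos\sigma\end{pmatrix},\qquad
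k=\begin{pmatrix}X+iY&-\bar\chi&0\\ \chi&X-iY&0\\0&0&1\end{pmatrix}\in SU(2).
\]
We put $r=\cos\sigma$ and $x(k)=(X^2,Y^2,|\chi|^2)\in\Delta$. Multiplying out, we find
\begin{equation}\label{trace}
\tr(R_\sigma kz_\gamma)=e^{-i\gamma}\big((1+r)X+i(1-r)Y\big)+re^{2i\gamma},\qquad
\Theta([R_\sigma k])=2r(1-r^2)XY .
\end{equation}
Conjugation by $\diag(e^{-2i\varphi},e^{i\varphi},e^{i\varphi})$ rotates $\chi$ and preserves $\sigma,X,Y$. If $r=0$, the phase of $X+iY$ can also be chosen freely, since
\[
z_\varphi R_{\pi/2}=R_{\pi/2}\diag(e^{-3i\varphi/2},e^{3i\varphi/2},1)\,z_{-\varphi/2}.
\]
In particular, the point $[U]$ of Theorem \ref{dist} has a normal form with $x(k)=x$.

\subsection{Symmetries and real points}

Both on $V^7$ and on $W^6$ we have the following isometries fixing $o$.
\begin{itemize}
\item \emph{Conjugation by $\ell\in L$.} It maps $\Exp(H)$ to $\Exp(\ell H\ell^{-1})$, and it preserves $\Theta$ and $\det H$.
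\item \emph{Complex conjugation.} It maps $\Exp(H)$ to $\Exp(-\bar H)$, it changes the signs of $\Theta$ and $\det H$, and it fixes $M_\R$ pointwise.
\end{itemize}

\begin{lemma}\label{l-real}
We have $\{\Theta=0\}=L\cdot M_\R$. Moreover, if $\det H=0$ then $\Theta(\Exp(H))=0$.
\end{lemma}

\begin{proof}
Clearly $\Theta$ vanishes on $L\cdot M_\R$. Conversely, let $\Theta([R_\sigma k])=0$ on $V^7$. If $r=1$, then $k$ is conjugate to a real rotation. If $r<1$, we may assume $XY=0$. When $Y=0$ we make $\chi$ real, and then $R_\sigma k$ is real. When $X=0$ we make $\chi$ imaginary, and then $R_\sigma kz_{\pi/2}$ is real.

On $W^6$, put $p_l=\bar U_{l1}U_{l2}$. Since $\bar U_{33}=U_{11}U_{22}-U_{12}U_{21}$, we have
\begin{equation}\label{jarl}
\Theta=-\Im(\bar p_1p_2),\qquad p_1+p_2+p_3=0 .
\end{equation}
If $\Theta=0$, we multiply the second column by a phase so that all the $p_l$ become real. Then we multiply each row by a phase so that its first two entries become real. The resulting flag is real.

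Finally, let $\det H=0$. On $V^7$ we conjugate $H$ so that $b_1=0$; then $b^*Ab=0$ forces the diagonal of $A$ to vanish, unless $b=0$, in which case this is achieved by a further conjugation. For $H$ with zero diagonal, $\det H=2\Re(H_{12}H_{23}H_{31})$. If this is zero, conjugation by $T$ makes all entries imaginary, and then $\Exp(H)\in M_\R$.
\end{proof}

Since $\det$ is a submersion at non-exceptional points, it follows that $j$ is analytic there. We also need to locate the singular points of $\{\Theta=0\}$.

\begin{lemma}\label{l-sing}
Let $H$ be non-exceptional and $p=\Exp(H)$. Suppose that $\Theta(p)=0$ and that $t\mapsto\Exp(tH)$, $0\le t\le1$, is the only minimizer to $p$. Then $d\Theta\ne0$ at $p$.
\end{lemma}

\begin{proof}
By uniqueness, every element of $L$ fixing $p$ commutes with $H$.

\emph{The case of $V^7$.} We may assume $p=[R_\sigma k]$. If $r=1$, then $Z$ fixes $p$, so $b=0$, which is excluded. If $X=Y=0$, conjugation by $\diag(1,-1,-1)$ maps $R_\sigma k$ to $R_\sigma kz_\pi$ and so fixes $p$. Then $H$ commutes with this matrix, and the representatives of $p$ satisfy $|U_{11}|=1$. This contradicts $(R_\sigma k)_{11}=0$. Thus $r<1$ and $(X,Y)\neq(0,0)$. For $r>0$, exactly one of $X,Y$ vanishes, and $d\Theta\ne0$ by \eqref{trace}. For $r=0$, we have $d\Theta=\Im((X+iY)^2\,dU_{33})\ne0$.

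\emph{The case of $W^6$.} We may assume $p=[U]$ with $U\in SO(3)$. By \eqref{jarl}, the derivative of $\Theta$ in the direction $iU(E_{12}+E_{21})$, where $E_{lm}$ are the elementary matrices, is
\[
(U_{11}U_{22}-U_{12}U_{21})(U_{11}U_{21}+U_{12}U_{22})=-U_{13}U_{23}U_{33}.
\]
Moreover $|\Theta|$ is twice the area of the triangle with sides $U_{1l}\bar U_{2l}$, $l=1,2,3$, so it is invariant under permutations of the columns. Hence, if $d\Theta=0$, each column of $U$ has a zero entry. Two orthogonal vectors of $\R^3$ with exactly two nonzero entries each have the same support, and three cannot. Therefore some column is a coordinate vector $\pm e_l$. The circle in $T$ which acts by scalars on $e_l^\perp$ then fixes $p$, so it commutes with $H$. Thus $H$ is exceptional, a contradiction.
\end{proof}

\section{Reduction of $W^{12}$, $W^{24}$ and $B^{13}$}\label{s-red}

\begin{proposition}\label{p-red}
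Lemma \ref{l-red} applies to $W^{12}$ and $W^{24}$ with $M_0=(W^6,g_s)$, and to $B^{13}$ with $M_0=(V^7,g_s)$. The action of $T$ on $W^6$, resp.\ of $K$ on $V^7$, is induced by elements of $L$.
\end{proposition}

We verify this separately in the two situations.

\subsection{The flag manifolds}\label{s-flags}

For $\F=\C,\mathbb H,\mathbb O$, the flag manifold is the set of triples $(P_1,P_2,P_3)$ of orthogonal primitive idempotents in the Jordan algebra of Hermitian $3\times3$ matrices over $\F$. Its tangent space at the diagonal triple is $\F^3$, with coordinates $(h_{12},h_{13},h_{23})$, and there $g_s=s|h_{12}|^2+|h_{13}|^2+|h_{23}|^2$. Writing $|dP|^2=\frac12\tr(dP)^2$ for the metric of $\F P^2$, we get by invariance
\begin{equation}\label{gs}
g_s=\frac s2\big(|dP_1|^2+|dP_2|^2\big)+\Big(1-\frac s2\Big)|dP_3|^2 .
\end{equation}
Hence the inclusions $W^6\subset W^{12}\subset W^{24}$ are isometric. They are equivariant under $SU(3)$, so the action of $T$ is induced by $L$.

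Let $\F=\mathbb H$ or $\mathbb O$. The group $L$ is transitive on pairs of unit vectors $(h_{13},h_{23})$. The stabilizer of the pair $(1,1)$ is the diagonal $Sp(1)$, resp.\ $G_2$, and it acts on matrices entrywise through $\Aut(\F)$. This is immediate for $\mathbb H$, and it is a standard consequence of triality for $\mathbb O$ (see \cite{Harvey}).

Let $L_0=U(1)$, resp.\ $SU(3)$, be the subgroup of this stabilizer which fixes $i\in\F$. Its fixed subalgebra is $\C$, so its fixed point set is $W^6$. Since $\Aut(\F)$ is transitive on the unit sphere of $\Im\F$, every vector of $\F^3$ is equivalent to a vector of $\C\times\R\times\R$. This gives (a). A vector of $\C\times\R\times\R$ with $h_{12}\notin\R$ and $h_{13}h_{23}\ne0$ has stabilizer $L_0$. This gives (b).

\subsection{The Berger space}

The totally geodesic embedding $V^7\subset B^{13}$ is due to Taimanov \cite{Taimanov}. We describe it in the form that we need. Let $e_1,e_2,e_1',e_2',e_3$ be a unitary basis of $\C^5$, and give the span of the first four vectors the quaternionic structure that sends $e_l$ to $e_l'$. Enlarging both groups by the scalar matrices, we write
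\[
B^{13}=U(5)/L,\qquad L=\{\diag(zg,z')\mid g\in Sp(2),\ |z|=|z'|=1\},\qquad\dim L=12 .
\]
The tangent space at $o$ is the sum of the horizontal space $\C^4$ and the vertical space $\R^5$. The latter consists of the matrices
\[
i\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix},\qquad A=A^*,\quad\tr A=0,\quad B^T=-B .
\]

Let $SU(3)$ act on the span of $e_1,e_2,e_3$. The block diagonal elements of $Sp(2)$ are the matrices $\diag(C,\bar C)$, and it follows that $SU(3)\cap L=Z$. Thus the orbit of $o$ is a copy of $V^7$. Conjugation by $\diag(C,z)\in K$ is induced by $\diag(C,\bar C,z)\in L$.

The vector $iH$ projects to the horizontal vector $b$ plus the vertical vector $\frac i2\diag(A,\bar A)$, whose squared length in the normal metric is $a^2/2$. Since the fibres of $B^{13}$ are scaled by $2s$, the induced metric on $V^7$ is $g_s$.

The torus $L_0=\{\diag(z,z,z',z',z)\}\subset L$ commutes with $SU(3)$, so it fixes $V^7$ pointwise. Its fixed subspace in $\C^4\oplus\R^5$ has dimension $4+3$. Hence $M_0=V^7$.

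The group $Sp(2)$ is transitive on the spheres of $\R^5$, so it brings any vertical vector to the form $i\diag(a,-a,a,-a)$. The subgroup $Sp(1)\times Sp(1)$ fixes this vector and moves any horizontal vector into the span of $e_1,e_2$. This gives (a). If $a$ and the two resulting components of the horizontal vector are nonzero, the orbit has dimension at least $4+3+3=\dim L-\dim L_0$. This gives (b), and Proposition \ref{p-red} is proved. \qed

\section{Cut loci and distances}\label{s-cut}

We first prove that a point of $V^7$ or $W^6$ at which $\Theta\ne0$ has a unique minimizer. The theorems will follow from this.

\subsection{The normal metric on $V^7$}

\begin{lemma}\label{l-Phi}
For $U\in SU(3)$ we have $d(\Id,U)^2\ge\Phi(\tr U)$. If $\Re\tr U>-1$, equality holds and the minimizing geodesic is unique.
\end{lemma}

\begin{proof}
Let $e^{i\lambda_l}$ be the eigenvalues of $U$, with $|\lambda_l|\le\pi$, and let $\tau=\tr U$. We have $\det(\Id+\rho U)=1+\rho\tau+\rho^2\bar\tau+\rho^3$, and for $|\lambda|\le\pi$
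\[
\int_0^1\log|1+\rho e^{i\lambda}|^2\,\frac{d\rho}\rho=2\sum_{n\ge1}\frac{(-1)^{n-1}\cos n\lambda}{n^2}=\frac{\pi^2}6-\frac{\lambda^2}2 .
\]
Hence $\Phi(\tau)=\frac12\sum\lambda_l^2$, which is the least squared norm of a skew-Hermitian logarithm of $U$. Next,
\[
2+2\Re\tau=\det(\Id+U)=8\,e^{\frac i2\sum\lambda_l}\prod\cos\frac{\lambda_l}2 .
\]
If this is positive, then $|\lambda_l|<\pi$ and $\sum\lambda_l=0$. So the logarithm of least norm is unique and belongs to $su(3)$.
\end{proof}

Write $\tau=\xi+i\zeta$, and for $0<\rho<1$ put
\[
\beta=\frac{(1-\rho)^2}{\rho},\qquad\eps=\frac{\beta}{\beta+4},\qquad\Gamma=\beta+1+\xi,\qquad N=\Gamma^2+\eps\zeta^2 .
\]
Note that $\beta>4\eps>0$. Separating real and imaginary parts, we get
\begin{equation}\label{N}
\Phi(\tau)=\frac{\pi^2}2-\int_0^1\log\big(\rho^2(1+\rho)^2N\big)\frac{d\rho}\rho .
\end{equation}
For $\xi>-1$ the integrand is smooth up to $\rho=0$ and $\rho=1$, so we may differentiate under the integral sign.

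We call a function $D$ on $\Delta$ \emph{decreasing} if $D(\tilde x)<D(x)$ whenever $\tilde x_1>x_1$ and $\tilde x_2>x_2$. The following proposition is the main step of the paper.

\begin{proposition}\label{p-key}
Fix $0\le r<1$. For $x\in\Delta$ and $\gamma\in\R/2\pi\mathbb Z$ put
\[
P=(1+r)\sqrt{x_1},\qquad Q=(1-r)\sqrt{x_2},\qquad\tau=e^{-i\gamma}(P+iQ)+re^{2i\gamma}.
\]
\begin{itemize}
\item[(i)] The minimum of $\Phi(\tau)$ over all $\gamma$ is attained in $[0,\pi/2]$, and on this interval $\Re\tau>-1$.
\item[(ii)] If $x_1x_2>0$, the minimum is attained at only one $\gamma\in\R/2\pi\mathbb Z$.
\item[(iii)] The function $D_r$ is convex and decreasing on $\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $C=\cos\gamma$, $S=\sin\gamma$, $c=C^2$, $\alpha_1=PC$, $\alpha_2=QS$ and $\omega=\alpha_1+\alpha_2$. Then
\begin{equation}\label{xizeta}
\xi=\omega+r(2c-1),\qquad\zeta=QC-PS+2rSC .
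\end{equation}
Squaring $\zeta$, and using $Q^2C^2=Q^2-\alpha_2^2$ and $P^2S^2=P^2-\alpha_1^2$, we obtain
\begin{equation}\label{zeta2}
\zeta^2=P^2+Q^2+4r^2c-4r\alpha_1-(\omega-2rc)^2 .
\end{equation}
Since $x_1+x_2\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{omega}
\omega^2\le(1+r)^2C^2+(1-r)^2S^2=1+r^2+2r\cos2\gamma\le4 .
\end{equation}

\emph{Step 1: reduction to $[0,\pi/2]$.} Replacing $\gamma$ by $-\gamma$ or $\pi-\gamma$ preserves $c$ and changes the sign of $\alpha_2$ or $\alpha_1$, respectively. By \eqref{xizeta} and \eqref{zeta2}, for fixed $P,Q,c$ we can regard $N$ as a function of $(\alpha_1,\alpha_2)$, and
\begin{align*}
N(\alpha_1,\alpha_2)-N(-\alpha_1,\alpha_2)&=4\alpha_1\big[\beta+1+r\cos2\gamma+\alpha_2-\eps(\alpha_2+2rS^2)\big],\\
N(\alpha_1,\alpha_2)-N(\alpha_1,-\alpha_2)&=4\alpha_2\big[\beta+1+r\cos2\gamma+\alpha_1-\eps(\alpha_1-2rC^2)\big].
\end{align*}
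Since $|\alpha_2|\le1-r$, the first bracket is at least $\beta-2\eps>0$. The same holds for the second one when $\alpha_1\ge0$. By \eqref{N}, every minimum point of $\Phi(\tau)$ therefore has $\alpha_1,\alpha_2\ge0$. So the minimum is attained in $[0,\pi/2]$, and only there if $PQ>0$. On this interval $\xi\ge-r>-1$. This proves (i).

From now on $P,Q>0$ and $0\le\gamma\le\pi/2$.

\emph{Step 2: estimates at a critical point.} By \eqref{N},
\begin{equation}\label{dPhi}
d\Phi=-\mu\,(d\xi+\kappa\zeta\,d\zeta),\qquad\mu=\int_0^1\frac{2\Gamma}N\frac{d\rho}\rho>0,
\end{equation}
where $\kappa$ is the average of $\eps/\Gamma$ with respect to the weight $2\Gamma/(N\rho)$. Since $\Gamma>\beta$, we have $0<\kappa\le1/4$. If $\xi\ge0$, then even $\kappa\le1/9$, because $(\beta+4)(\beta+1)\ge9\beta$.

Put $h=\omega-2r\cos2\gamma$. Then $h\ge-2$, and $h\le\omega+2-\omega^2\le9/4$ by \eqref{omega}. Thus $0<1-\kappa h\le3/2$. We have $\partial_\gamma\xi=\zeta-6rSC$ and $\partial_\gamma\zeta=-h$, so $\gamma$ is a critical point of $\Phi(\tau)$ if and only if
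\begin{equation}\label{crit}
(1-\kappa h)\,\zeta=6rSC .
\end{equation}
This excludes $\gamma=0$ and $\gamma=\pi/2$, where $\zeta=Q$ and $\zeta=-P$. At a critical point put
\[
q=\frac{\zeta}{SC}=\frac QS-\frac PC+2r=\frac{6r}{1-\kappa h}.
\]
Then $q\ge4r$, so $Q\ge2rS$, and hence $\xi\ge2rS^2+r\cos2\gamma=r$. It follows that $\kappa\le1/9$ and $1-\kappa h\ge3/4$. In conclusion, at every critical point
\begin{equation}\label{bounds}
\xi\ge r,\qquad\kappa\le\tfrac19,\qquad4r\le q\le8r .
\end{equation}
In particular $\Gamma\ge\beta+1+r\ge r(\beta+2)$. Setting $\Lambda=\eps q^2/\Gamma^2$, we deduce
\begin{equation}\label{Lambda}
\Lambda(1+\eps)\le\frac{64\,\eps(1+\eps)}{(\beta+2)^2}=\frac{128\,\beta}{(\beta+4)^2(\beta+2)}<2 .
\end{equation}
The last inequality reads $\beta^3+(10\beta^2-32\beta+32)>0$, and the quadratic has negative discriminant.

\emph{Step 3: the Hessian at a critical point.} Take an affine line in the coordinates $(x_1,x_2,c)$ through a point satisfying \eqref{crit}. Primes denote derivatives along the line at that point. The functions $P^2,Q^2,C^2,S^2$ are affine along the line, so $\alpha_1$ and $\alpha_2$ are geometric means of positive affine functions. Therefore
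\[
\alpha_l''=-\frac{v_l^2}{\alpha_l},\qquad\text{where}\quad v_1=P'C-PC',\quad v_2=Q'S-QS'.
\]
Put
\[
E=\frac{v_1^2}{\alpha_1}+\frac{v_2^2}{\alpha_2},\qquad m=|v_1|+|v_2|,\qquad n=(\omega-2rc)'.
\]
Then $\xi''=-E$, and $\omega E\ge m^2$ by the Cauchy--Schwarz inequality. From \eqref{zeta2} and $\omega\le2$,
\[
(\zeta^2)''=4r\frac{v_1^2}{\alpha_1}+2(\omega-2rc)E-2n^2\le8E-2n^2 .
\]
Since $\Gamma-4\eps\ge1+\xi\ge\omega$, it follows that
\begin{equation}\label{N2}
\tfrac12N''\le\xi'^2-(\Gamma-4\eps)E-\eps n^2\le\xi'^2-m^2-\eps n^2 .
\end{equation}

For the first derivative we use the identity
\begin{equation}\label{zeta1}
2SC\,\zeta'=n\cos2\gamma+v_2-v_1 .
\end{equation}
It is checked by comparing the coefficients of $P',Q',\gamma'$ in
\begin{gather*}
\zeta'=Q'C-P'S-h\gamma',\qquad n=P'C+Q'S+(QC-PS+4rSC)\gamma',\\
v_1=P'C+PS\gamma',\qquad v_2=Q'S-QC\gamma'.
\end{gather*}
Write $\frac12N'=\Gamma(\xi'+\psi)$, where $\psi=\eps\zeta\zeta'/\Gamma$. By \eqref{zeta1} and the Cauchy--Schwarz inequality,
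\begin{equation}\label{psi}
\psi^2=\frac{\Lambda}4\,\eps\,(n\cos2\gamma+v_2-v_1)^2\le\frac\Lambda4(\cos^22\gamma+\eps)(\eps n^2+m^2).
\end{equation}
Moreover $N=\Gamma^2(1+\nu)$, where $\nu=\frac\Lambda4\sin^22\gamma<\frac12$. Using \eqref{N2}, then minimizing over $\xi'$, and finally using \eqref{psi}, we find
\begin{align*}
-\frac N2(\log N)''=\frac{N'^2}{2N}-\frac{N''}2
&\ge\frac{2(\xi'+\psi)^2}{1+\nu}-\xi'^2+m^2+\eps n^2\\
&\ge-\frac{2\psi^2}{1-\nu}+m^2+\eps n^2\\
&\ge\frac{m^2+\eps n^2}{1-\nu}\Big(1-\frac\Lambda4\sin^22\gamma-\frac\Lambda2(\cos^22\gamma+\eps)\Big).
\end{align*}
The last factor is at least $1-\frac12\Lambda(1+\eps)$, which is positive by \eqref{Lambda}. Integrating in $\rho$, we conclude that the Hessian of $\Phi(\tau)$ in $(x_1,x_2,c)$ is positive semidefinite at the point under consideration. If only $c$ varies, then $m=(PS+QC)|\gamma'|>0$. Hence $\partial_c^2\Phi(\tau)>0$.

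\emph{Step 4: conclusion.} All critical points of $\gamma\mapsto\Phi(\tau)$ in $[0,\pi/2]$ are nondegenerate local minima, so there is at most one. Together with Step 1, this proves (ii).

By the implicit function theorem, the optimal $c$ is a smooth function of $x$ in the interior of $\Delta$. There the Hessian of $D_r$ is the Schur complement of $\partial_c^2\Phi(\tau)$ in the matrix of Step 3, so it is positive semidefinite. By \eqref{dPhi} and \eqref{bounds}, at the optimal $c$ we also have
\[
\partial_P\Phi(\tau)=-\mu C(1-\kappa qS^2)<0,\qquad\partial_Q\Phi(\tau)=-\mu S(1+\kappa qC^2)<0 .
\]
Since $D_r$ is continuous on $\Delta$, (iii) follows.
\end{proof}

\subsection{The distance on $V^7$}

\begin{proposition}\label{p-V}
Let $0<s\le1$, $r<1$, $p=[R_\sigma k]$ and $x=x(k)$. Then $d(o,p)^2=D_{r,s}(x)$, and $D_{r,s}$ is convex and decreasing on $\Delta$. If $x_1x_2>0$, there is only one minimizer to $p$.
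\end{proposition}

\begin{proof}
For $s=1$ the fibre of $SU(3)\to V^7$ over $p$ is $\{R_\sigma kz_\gamma\}$. So the statement follows from (F3), \eqref{trace}, Lemma \ref{l-Phi} and Proposition \ref{p-key}.

Let $s<1$. The fibre of \eqref{subm} over $p$ consists of the pairs $(R_\sigma k_0z_\gamma,\,k_0^{-1}k)$ with $k_0\in SU(2)$. Minimizing first over $\gamma$, we get
\begin{equation}\label{k0}
d(o,p)^2=\min_{k_0\in SU(2)}\Big(D_r(x(k_0))+\frac{d_{S^3}(k_0,k)^2}\eta\Big).
\end{equation}
Here $\cos d_{S^3}(k_0,k)=X_0X+Y_0Y+\Re(\bar\chi_0\chi)$. For given $y=x(k_0)$, the least value of $d_{S^3}(k_0,k)$ is therefore $\delta(x,y)$. This proves \eqref{Drs}.

The function $\sum\sqrt{x_ly_l}$ is jointly concave, and $\arccos^2$ is convex on $[0,1]$ with derivative at most $-2$. So $\delta^2$ is jointly convex, and $D_{r,s}$ is convex.

Let $y$ be a minimum point in \eqref{Drs}. We claim that
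\begin{equation}\label{supp}
x_l>0\quad\Longrightarrow\quad y_l>0 .
\end{equation}
Otherwise replace $y$ by $(1-t)y+tx$, with $t>0$ small. Then $\delta^2$ decreases by at least a positive multiple of $\sqrt t$, while $D_r$, being convex, increases by at most $O(t)$. This contradicts minimality.

To see that $D_{r,s}$ is decreasing, we use the well-known fact that stochastic maps do not increase $\delta$. Let $\tilde x_1>x_1$ and $\tilde x_2>x_2$. Then $x_3>0$ and $\tilde x=\Pi x$, where
\[
\Pi x=\big(x_1+t_1x_3,\ x_2+t_2x_3,\ (1-t_1-t_2)x_3\big),\qquad t_1,t_2>0,\quad t_1+t_2\le1 .
\]
The Cauchy--Schwarz inequality gives $\delta(\Pi x,\Pi y)\le\delta(x,y)$. By \eqref{supp} we have $y_3>0$, so $D_r(\Pi y)<D_r(y)$. Hence $D_{r,s}(\tilde x)<D_{r,s}(x)$.

Finally, let $x_1x_2>0$. Then $\sum\sqrt{x_ly_l}$ is strictly concave in $y$, so the minimum point $y$ is unique. If $x_3=0$, then $y_3=0$, since otherwise a small increase of $y_1$ and $y_2$ would lower both terms of \eqref{Drs}. Together with \eqref{supp}, this shows that $y$ and $x$ have the same nonzero coordinates. Thus the optimal $k_0$ in \eqref{k0} is unique: $X_0,Y_0,\chi_0$ must be positive multiples of $X,Y,\chi$. As $y_1y_2>0$, the optimal $\gamma$ is unique by Proposition \ref{p-key}. The geodesic in $SU(3)$ is unique by Lemma \ref{l-Phi}, and the geodesic in $S^3$ is unique because $\delta\le\pi/2$. We conclude by (F3).
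\end{proof}

\subsection{The distance on $W^6$}\label{s-W6}

\begin{proposition}\label{p-W}
A point of $W^6$ at which $\Theta\ne0$ has only one minimizer.
\end{proposition}

\begin{proof}
The fibre of $V^7\to W^6$ over $[U]$ is the circle of points $[U\diag(e^{i\varphi},e^{-i\varphi},1)]$, $\varphi\in\R/\pi\mathbb Z$. The mean value of $(U_{11}e^{i\varphi}+U_{22}e^{-i\varphi})^2$ is $2U_{11}U_{22}$. So the function $\Theta$ of $V^7$ has nonzero mean on this circle.

Conjugate by an element of $K$ which puts one point of the circle in normal form. The circle becomes $[R_\sigma k(\varphi)]$, where $k(\varphi)$ is a great circle of $S^3$. Its first two coordinates are
\[
X=\langle u_1,v\rangle,\qquad Y=\langle u_2,v\rangle,\qquad v=(\cos\varphi,\sin\varphi)^T,
\]
for some $u_1,u_2\in\R^2$. By \eqref{trace}, the mean of $\Theta$ is $r(1-r^2)\langle u_1,u_2\rangle$. Hence $0<r<1$, and the vectors $u_1,u_2$ are nonzero and not orthogonal.

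Identify the circle with the set of matrices $vv^T$. This is the boundary of the disc $\mathcal D$ of real positive semidefinite $2\times2$ matrices $\Sigma$ of trace one. The formulas $x_l=u_l^T\Sigma u_l$, $l=1,2$, extend $x(k(\varphi))$ to an affine map $\mathcal D\to\Delta$. By Proposition \ref{p-V}, the function $f(\Sigma)=D_{r,s}(x(\Sigma))$ is convex, and on $\partial\mathcal D$ it is the squared distance from $o$.

Choose a unit vector $e$ making an angle smaller than $\pi/4$ with both lines $\R u_1$ and $\R u_2$. Moving $\Sigma$ in the direction $2ee^T-\Id$ increases both $x_1$ and $x_2$, and therefore decreases $f$. So $f$ has no minimum point in the interior of $\mathcal D$. The set of its minimum points is convex, hence it is a single point $vv^T$ of the boundary.

At this point $x_1x_2>0$. Indeed, if for instance $v\perp u_1$, then $v$ is not parallel to $u_2$, and a small rotation of $v$ towards $\R u_2$ increases both $x_1$ and $x_2$. Thus the fibre has a unique point nearest to $o$, and this point has a unique minimizer by Proposition \ref{p-V}. We conclude by (F3).
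\end{proof}

\begin{remark}
The proof shows that, for $\Theta\neq0$, the squared distance on $W^6$ is the minimum of the convex function $f$ on the disc $\mathcal D$.
\end{remark}

\subsection{The cut locus for $V^7$ and $W^6$}

We now prove Theorem \ref{main} for these two spaces. By \eqref{trace} and Propositions \ref{p-V} and \ref{p-W}, every point of the open set $\{\Theta\ne0\}$ has a unique minimizer. Hence (F2) and Lemma \ref{l-real} give
\begin{equation}\label{incl}
\Cut_o\subset\{\Theta=0\}=L\cdot M_\R .
\end{equation}
Let $t(H)$ be the cut time of the unit speed geodesic $t\mapsto\Exp(tH)$. There are three cases.

\begin{itemize}
\item \emph{$\det H\ne0$.} By \eqref{incl}, $j(t(H)H)=0$. Conversely, let $t>0$ and $j(tH)=0$. By Lemma \ref{l-real}, after a conjugation by $L$ we may assume $\Exp(tH)\in M_\R$. Then $\Exp(tH)=\Exp(-t\bar H)$, and $-\bar H\ne H$ because the two determinants are opposite. So $t\ge t(H)$ by (F1).

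\item \emph{$\det H=0$ and $H$ is not exceptional.} The previous case and the continuity of $j$ and of the cut time give $j(t(H)H)=0$. Let $0<t<t(H)$. Then $\Exp$ is a local diffeomorphism at $tH$, and $d\Theta\ne0$ at $\Exp(tH)$ by Lemma \ref{l-sing}. So the differential of $\Theta\circ\Exp=j\cdot\det$ does not vanish at $tH$. Since $\det(tH)=0$, this forces $j(tH)\ne0$.

\item \emph{$H$ is exceptional.} On $W^6$ the geodesic rotates two lines of the flag inside their span. It exchanges them at time $\sqrt s\,\pi/2$ if $b=0$, and at time $\pi/2$ otherwise. At that time it meets the geodesic given by $-H$. It is minimizing up to that time, because $P_1$, resp.\ $P_3$, has moved a distance $\pi/2$ in $\C P^2$, while $g_s\ge s|dP_1|^2$ and $g_s\ge|dP_3|^2$. On $V^7$ we have $b=0$, and we may assume that $A$ has zero diagonal. The geodesic is then a horizontal lift of the one just considered, so it is minimizing up to time $\sqrt s\,\pi/2$. At that time the matrices \eqref{exp} given by $H$ and $-H$ differ by $z_\pi\in Z$, so the two geodesics meet.
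\end{itemize}

It remains to identify $\Cut_o$. If $p\in M_\R$ is not a cut point, its unique minimizer is invariant under complex conjugation. Thus $H=-\bar H$, i.e.\ $iH\in so(3)$, and $p\in\Omega$. Conversely $\Omega$ contains no cut point. Hence $\Cut_o\cap M_\R=M_\R\setminus\Omega$. Since $\Cut_o$ is invariant under $L$, \eqref{incl} gives $\Cut_o=L\cdot(M_\R\setminus\Omega)$. \qed

\begin{remark}
For $\det H=0$, the value of $j$ is obtained by differentiating \eqref{entriesV} and \eqref{entriesW}. At $\mathsf d=0$ we have $f_0=(\cos\theta-1)/\theta^2$, $f_2=\cos\theta$, and
\[
\partial_{\mathsf d}f_0=i\,\frac{2\theta+\theta\cos\theta-3\sin\theta}{2\theta^5},\qquad
\partial_{\mathsf d}f_2=i\,\frac{\theta\cos\theta-\sin\theta}{2\theta^3}.
\]
Here are two examples.
\begin{itemize}
\item On $V^7$, for $A=0$ and $|b|=1$ we get
\[
j(tH)=-\frac{\sin^2t}{2t^3}\big(\sin t+(3+4\eta)\,t\cos t\big).
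\]
So the cut time of the horizontal geodesics of $V^7$ and $B^{13}$ is the first positive root of $\tan t=-(3+4\eta)t$.
\item On the nearly K\"ahler $W^6$, consider the rotation of $\R^3$ about a unit vector $(n_1,n_2,n_3)$ which is not on a coordinate axis. Its cut time is the first positive root of
\[
\sum_{l=1}^3\Big(\sin t-t\cos t+n_l^2(2t+t\cos t-3\sin t)\Big)\prod_{m\ne l}\Big(\cos t+n_m^2(1-\cos t)\Big)=0 .
\]
This equation describes the boundary of $\Omega$, and hence the whole cut locus.
\end{itemize}
\end{remark}

\subsection{The cut locus for $W^{12}$, $W^{24}$ and $B^{13}$}

For these spaces, the second and third statements of Theorem \ref{main} follow from the previous subsection, Lemma \ref{l-red} and Proposition \ref{p-red}.

To prove the last statement, take a geodesic of $W^6$ with $\det H\ne0$, and regard it as a geodesic of $W^{12}$ or $W^{24}$. Acting by $T$, we make the components $h_{13},h_{23}$ of its initial vector real. They are nonzero and $h_{12}$ is not real, because $\det H\neq0$. By Section \ref{s-flags}, the stabilizer of the initial vector is $L_0$, of dimension $1$ or $8$.

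The cut point, on the other hand, is $L$-equivalent to a real flag. Its stabilizer has dimension at least $\dim\Aut(\F)$, which is $3$ or $14$. Hence some Killing field generated by $L$ vanishes at $o$ and at the cut point, but not along the whole geodesic. Its restriction is a Jacobi field, so the cut point is conjugate.

The $L$-translates of these initial vectors are dense in the unit sphere. The cut time is continuous, and the critical set of the exponential map is closed. So every geodesic has a conjugate point at its cut time, and by (F1) it has none before. This completes the proof of Theorem \ref{main}. \qed

\subsection{The diameter}

The distance formula and the convexity in Theorem \ref{dist} were proved in Propositions \ref{p-key} and \ref{p-V}. By homogeneity, the diameter is the maximum of $d(o,\cdot)$. By Proposition \ref{p-red}, it suffices to compute it on $V^7$ and $W^6$.

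For real $\xi\in[-1,3]$, an element of $SU(3)$ with trace $\xi$ has eigenvalues $1,e^{\pm i\lambda}$ with $1+2\cos\lambda=\xi$. Hence $\Phi(\xi)=\arccos^2\frac{\xi-1}2$.

Let $r<1$, $x\in\Delta$ and $0\le\vartheta\le\pi/2$, with $\vartheta=0$ if $s=1$. Moving the unit vector $(\sqrt{x_1},\sqrt{x_2},\sqrt{x_3})$ towards $(1,0,0)$, we find $y\in\Delta$ with $\delta(x,y)\le\vartheta$ and $\sqrt{y_1}\ge\sin\vartheta$. The choice $\gamma=0$ in the definition of $D_r(y)$ gives $\Re\tau\ge\sin\vartheta$, so $D_r(y)\le\Phi(\sin\vartheta)$ by \eqref{N}. Therefore the value stated in Theorem \ref{dist} is an upper bound for the diameter of $V^7$, and hence for that of $W^6$.

Now let $r=0$ and $x=(0,0,1)$. If $\delta(x,y)=\vartheta$, then $y_1+y_2=\sin^2\vartheta$. For $y_1y_2>0$, equation \eqref{crit} shows that the optimal $\tau$ in the definition of $D_0(y)$ is real, and thus equal to $\sin\vartheta$. By continuity $D_0(y)=\Phi(\sin\vartheta)$ for all such $y$, so the bound is attained on $V^7$.

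Finally, let $U$ be the matrix of a cyclic permutation. All matrices in $UT$ have zero diagonal, so every point of the fibre of $V^7\to W^6$ over $[U]$ has $r=0$ and $x=(0,0,1)$. Hence the bound is attained on $W^6$ as well. \qed

\begin{remark}
The assumption $s\le1$ enters through the submersion \eqref{subm}. Our argument does not cover $s>1$, in particular the K\"ahler--Einstein metric $g_2$ of $W^6$, nor the invariant metrics with three distinct parameters on the flag manifolds.
\end{remark}

\end{document}
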